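\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\title{Short proofs of the Haines--Pettet formulae\\ for the Bernstein elements of an affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\tT}{\tilde{T}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_\ell}
\newcommand{\tbox}{\mathbin{\tilde{\boxtimes}}}
\newcommand{\ttimes}{\mathbin{\tilde{\times}}}
\begin{document}
\maketitle

\begin{abstract}
Haines and Pettet expanded the Bernstein element $\Theta^-_\lambda$ of an affine Hecke algebra in the Iwahori--Matsumoto basis when $\lambda$ is minuscule, and when $\lambda=me_k$ for ${\rm GL}_n$. They also realized the corresponding sheaf as a push-forward from a Demazure resolution. We give short proofs of these three theorems.

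The two expansions are deduced from the length formula and the defining relations alone. The first comes from factoring one basis element in two ways, and the argument shows exactly for which $\lambda$ it holds. The second comes from three inclusions between two subspaces. Neither proof uses Bernstein's relation, the Bruhat order, alcove walks, or a recursion for $R$-polynomials. The theorem on sheaves is reduced to a telescoping product and a computation on $\mathbb{P}^1$.

AMS Subject classification: 20C08, 14M15.
\end{abstract}

\section{Introduction}

An affine Hecke algebra $\cH$ has a basis $T_x$ indexed by the extended affine Weyl group $\tW=X_*\rtimes W_0$ \cite{IM}. It also contains Bernstein's commuting elements $\Theta_\lambda$ ($\lambda\in X_*$), whose sums over $W_0$-orbits span the center \cite{Lus}. Motivated by the bad reduction of Shimura varieties, Haines \cite{H1}, \cite{H2} wrote $\Theta_\lambda$ in the basis $T_x$ for minuscule $\lambda$. Haines and Pettet \cite{HP} then studied the antidominant variants $\Theta^-_\lambda$ and proved three main theorems about them. Our purpose is to give simpler proofs of all three.

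Section 3 treats the first theorem.

\begin{theorem}\label{A}
For every minuscule coweight $\lambda$,
$$
\Theta^-_\lambda=\sum_{\{x\,:\,\lambda(x)=\lambda\}}\tR_{x,t_\lambda}(Q)\,\tT_x .
$$
\end{theorem}

In this formula $x\in t_{\lambda(x)}W_0$, $\tT_x=q^{-l(x)/2}T_x$ and $Q=q^{-1/2}-q^{1/2}$, and $\tR_{x,y}(Q)$ is the coefficient of $\tT_x$ in $\tT_{y^{-1}}^{-1}$.

The proof in \cite{HP} builds a factorization of $\Theta^-_\lambda$ by induction along the orbit $W_0\lambda$, using Bernstein's relation at each step. It then matches coefficients through a bijection of Bruhat intervals and a recursion for $R$-polynomials. The alcove walks of Ram \cite{Ram} and G\"ortz \cite{Go} give another route to the factorization. We obtain it from the single line (\ref{twoways}), which applies a standard additivity of lengths twice. No matching of coefficients is needed, because we treat the whole sum as a projection of $\tT^{-1}_{t_{-\lambda}}$. The proof works for arbitrary parameters, and it shows that the formula holds if and only if $\langle\alpha,\lambda\rangle\le 1$ for all positive roots $\alpha$.

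Section 4 treats the second theorem. Let $e_1,\dots,e_n$ be the standard coweights of ${\rm GL}_n$, and let $\preceq$ be the dominance order.

\begin{theorem}\label{B}
For all $m\ge1$ and $1\le k\le n$,
$$
\Theta^-_{me_k}=\sum_{\{x\,:\,\lambda(x)\preceq me_k\}}\tR_{x,t_{me_k}}(Q)\,\tT_x .
$$
\end{theorem}

The only earlier proof we know is that of \cite{HP}. From it we keep the idea of raising the word for $e_k$ to the $m$-th power and following a positive coordinate. That proof analyzes the subexpressions of the whole power. It also depends on a general support lemma \cite[Lemma 2.1]{HP}, which rests in turn on positivity results from \cite{H1} and on a comparison of the Bruhat and dominance orders. We replace both steps by the inclusions (\ref{three}), which involve only one factor of the power.

The third theorem concerns \emph{minimal expressions}, that is, identities
$\Theta^-_\lambda=\tT_{\sigma_1}^{\epsilon_1}\cdots\tT_{\sigma_r}^{\epsilon_r}$
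in which $\sigma_1\cdots\sigma_r$ is a reduced word for $t_\lambda$ and $\epsilon_i=\pm1$. Let $\Xi^-_\lambda$ be the sheaf analogue of $\Theta^-_\lambda$ on the affine flag variety; its definition is recalled in section 6.

\begin{theorem}\label{C}
Let $\lambda$ be any coweight of any root system. Then $\Theta^-_\lambda$ has a minimal expression. Each such expression determines an explicit perverse sheaf $\cD$ on the associated Demazure resolution $\pi:\widetilde X(t_\lambda)\to X(t_\lambda)$, and
$$
R\pi_*\cD\cong\Xi^-_\lambda .
$$
For $x\le t_\lambda$, the coefficient of $T_x$ in $\Theta^-_\lambda$ equals the alternating trace
$$
(-1)^{l(t_\lambda)}\,{\rm Tr}\big({\rm Fr}_q,H^\bullet(\pi^{-1}(x),\cD)\big).
$$
\end{theorem}

In \cite{HP} this is proved for minuscule $\lambda$ and for ${\rm GL}_n$, by lifting Bernstein's relations to sheaves with the help of a perversity theorem of Mirkovi\'c. G\"ortz \cite{Go} obtained minimal expressions for all root systems, by checking that alcove walks are compatible with nil-moves and braid moves, and he applied them to sheaves. We do not claim the greater generality as new. Our proof in sections 5 and 6 avoids both arguments, but its two main ingredients are known. One is the description of $T_xT_y^{-1}$ as a reduced word with signs, found in work of Dyer (see \cite{Gob}) and in \cite[Chapter 3]{Mac}. The other is the invertibility of standard sheaves \cite[Lemma 8]{AB}. We prove both, and add the observation that the word determines the signs, so that every minimal expression is covered. No result of \cite{HP} is used in this paper.

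\section{Preliminaries}

\subsection{Affine Weyl group}

Fix a reduced root datum with coweight lattice $X_*$, positive roots $R^+$ and Weyl group $W_0$. For $x=t_\mu w\in\tW$ with $w\in W_0$, put $\lambda(x)=\mu$. The length of $x$ is
\begin{equation}\label{length}
l(x)=\sum_{\alpha\in R^+}|d_\alpha(x)|,\qquad\text{where}\quad
d_\alpha(t_\mu w)=
\begin{cases}
\langle\alpha,\mu\rangle & \text{if } w^{-1}\alpha>0,\\
\langle\alpha,\mu\rangle-1 & \text{if } w^{-1}\alpha<0.
\end{cases}
\end{equation}
Let $S_a$ be the set of simple affine reflections and $\Omega$ the subgroup of elements of length zero. A \emph{reduced word} for $x$ is a factorization $x=\sigma_1\cdots\sigma_r$ with all $\sigma_i\in S_a\cup\Omega$ and exactly $l(x)$ letters in $S_a$.

\subsection{Hecke algebra}

The braid group of $\tW$ has generators $T_x$ and relations $T_xT_y=T_{xy}$ for $l(xy)=l(x)+l(y)$. Imposing $(T_s+1)(T_s-q)=0$ ($s\in S_a$) on its group algebra over $\mathbb{Z}[q^{\pm1/2}]$ gives $\cH$. The elements $\tT_x$ form a basis of $\cH$ and satisfy the same braid relations. For $s\in S_a$ we have $\tT_s^{-1}=\tT_s+Q$ and
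\begin{equation}\label{mult}
\tT_s\tT_x=
\begin{cases}
\tT_{sx} & \text{if } l(sx)>l(x),\\
\tT_{sx}-Q\tT_x & \text{if } l(sx)<l(x),
\end{cases}
\end{equation}
and likewise on the right. We abbreviate $\tT_{t_\nu}$ to $\tT_\nu$.

\begin{lemma}\label{add}
If $\nu$ is antidominant and $d_\alpha(x)\le0$ for all $\alpha\in R^+$, then $\tT_\nu\tT_x=\tT_{t_\nu x}$.
\end{lemma}

\begin{proof}
Both terms of $d_\alpha(t_\nu x)=\langle\alpha,\nu\rangle+d_\alpha(x)$ are $\le0$, so $l(t_\nu x)=l(t_\nu)+l(x)$.
\end{proof}

The lemma applies when $x\in W_0$, and when $x$ is an antidominant translation. By the second case, the element
$$
\Theta^-_\lambda=\tT_{\lambda_1}\tT_{\lambda_2}^{-1}=\tT_{\lambda_2}^{-1}\tT_{\lambda_1}
\qquad(\lambda=\lambda_1-\lambda_2,\ \text{with }\lambda_1,\lambda_2\text{ antidominant})
$$
depends only on $\lambda$, and $\Theta^-_{\lambda+\mu}=\Theta^-_\lambda\Theta^-_\mu$.

\subsection{$R$-polynomials}

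Write
$$
\tT^*_y=\tT^{-1}_{y^{-1}}=\sum_x\tR_{x,y}(Q)\,\tT_x .
$$
Then $\tT^*_{yz}=\tT^*_y\tT^*_z$ whenever the lengths add, and $\tT^*_s=\tT_s+Q$. Expanding along a reduced word shows that $\tT^*_y-\tT_y$ is a combination of elements $\tT_x$ with $l(x)<l(y)$.

Let $\cH_\mu$ be the span of the $\tT_x$ with $\lambda(x)=\mu$. Then $\cH=\bigoplus_\mu\cH_\mu$, and each summand is stable under right multiplication by $\tT_w$ and $\tT^*_w$ for $w\in W_0$. The sums in Theorems \ref{A} and \ref{B} are the projections of $\tT^*_{t_\lambda}$ to $\cH_\lambda$ and to $\bigoplus_{\mu\preceq\lambda}\cH_\mu$, respectively.

\section{The minuscule case}

A coweight $\lambda$ is minuscule if $|\langle\alpha,\lambda\rangle|\le1$ for all $\alpha\in R^+$. We need only the upper bound, so the following statement contains Theorem \ref{A}.

\begin{theorem}\label{minuscule}
Suppose that $\langle\alpha,\lambda\rangle\le1$ for all $\alpha\in R^+$. Then $\Theta^-_\lambda$ is the projection of $\tT^*_{t_\lambda}$ to $\cH_\lambda$.
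\end{theorem}

We first compute this projection for an arbitrary $\lambda$. Let $v\in W_0$ move $\lambda-\eta$ into the antidominant chamber, where $\eta\in X_*\otimes\mathbb{R}$ is small and strictly dominant. Thus, for $\alpha\in R^+$, we have $v\alpha<0$ exactly when $\langle\alpha,\lambda\rangle>0$. Put $u=t_\lambda v^{-1}$, so that
\begin{equation}\label{du}
d_\alpha(u)=
\begin{cases}
\langle\alpha,\lambda\rangle-1 & \text{if } \langle\alpha,\lambda\rangle>0,\\
\langle\alpha,\lambda\rangle & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{proj}
For every $\lambda$ we have $l(t_\lambda)=l(u)+l(v)$, and the projection of $\tT^*_{t_\lambda}$ to $\cH_\lambda$ is $\tT_u\tT^*_v$.
\end{lemma}

\begin{proof}
By (\ref{du}), $u$ minimizes each term of (\ref{length}) on the coset $t_\lambda W_0$, and $l(t_\lambda)-l(u)$ is the number of $\alpha\in R^+$ with $v\alpha<0$, which is $l(v)$. Hence $\tT^*_{t_\lambda}=\tT^*_u\tT^*_v$. The terms of $\tT^*_u-\tT_u$ are shorter than $u$, so they lie in summands $\cH_\mu$ with $\mu\ne\lambda$. Right multiplication by $\tT^*_v$ preserves every summand.
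\end{proof}

\begin{proof}[Proof of Theorem \ref{minuscule}]
Choose $\nu$ with $\nu$ and $\nu+\lambda$ antidominant. By (\ref{du}), the hypothesis says that $d_\alpha(u)\le0$ for all $\alpha\in R^+$. Lemma \ref{add} therefore applies to both factorizations $t_\nu\cdot u=t_{\nu+\lambda}\cdot v^{-1}$, and gives
\begin{equation}\label{twoways}
\tT_\nu\tT_u=\tT_{t_\nu u}=\tT_{\nu+\lambda}\tT_{v^{-1}} .
\end{equation}
Thus $\Theta^-_\lambda=\tT_\nu^{-1}\tT_{\nu+\lambda}=\tT_u\tT^*_v$, and Lemma \ref{proj} finishes the proof.
\end{proof}

\noindent\emph{Remarks.} (1) The argument is unchanged for unequal parameters, where $Q$ is replaced by $Q_s$ in (\ref{mult}).

(2) The hypothesis is also necessary. If the conclusion holds, then $\Theta^-_\lambda=\tT_u\tT^*_v$, which gives back (\ref{twoways}). The character $\tT_x\mapsto q^{l(x)/2}$ then yields $l(t_\nu u)=l(t_\nu)+l(u)$. For regular $\nu$ this forces $d_\alpha(u)\le0$, that is, $\langle\alpha,\lambda\rangle\le1$, for all $\alpha\in R^+$.

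\section{Multiples of the Drinfeld case}

Now take ${\rm GL}_n$, with $X_*=\mathbb{Z}^n$ and $s_i=(i,\,i+1)$ for $1\le i<n$. The element $\tau=t_{e_1}s_1\cdots s_{n-1}$ has length zero. We have $\mu\preceq\lambda$ when each partial sum $\mu_1+\dots+\mu_i$ is at most the corresponding sum for $\lambda$, with equality for $i=n$. Theorem \ref{B} reads as follows.

\begin{theorem}\label{drinfeld}
The element $\Theta^-_{me_k}$ is the projection of $\tT^*_{t_{me_k}}$ to $\bigoplus_{\mu\preceq me_k}\cH_\mu$.
\end{theorem}

We use the following rules, which are familiar from the parabolic module of $\cH$ (compare \cite[\S3]{Kn}).

\begin{lemma}\label{rules}
Let $\mu\in\mathbb{Z}^n$ and $1\le i<n$.
\begin{enumerate}
\item[(a)] $\tT_\tau\cH_\mu\subset\cH_{(\mu_n+1,\,\mu_1,\dots,\mu_{n-1})}$.
\item[(b)] $\tT^{\pm1}_{s_i}\cH_\mu\subset\cH_\mu+\cH_{s_i\mu}$.
\item[(c)] If $\mu_i>\mu_{i+1}$, then $\tT_{s_i}\cH_\mu\subset\cH_{s_i\mu}$.
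\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from $\tT_\tau\tT_x=\tT_{\tau x}$ and (\ref{mult}). For (c), let $\lambda(x)=\mu$ and $\alpha=e_i-e_{i+1}$. Passing from $x$ to $s_ix$ replaces $d_\alpha(x)\ge0$ by $-1-d_\alpha(x)$ and permutes the other $d_\beta(x)$. So $l(s_ix)>l(x)$, and (\ref{mult}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drinfeld}]
Put $\theta=\Theta^-_{e_k}$ and $a=\tT^*_{t_{e_k}}$. For $\lambda=e_k$, the elements of section 3 are $v=s_{n-1}\cdots s_k$ and $u=s_{k-1}\cdots s_1\tau$, of lengths $n-k$ and $(n-1)-(n-k)=k-1$. Since $\theta=\tT_u\tT^*_v$ and $a=\tT^*_u\tT^*_v$, we have
$$
\theta=\tT_{s_{k-1}}\cdots\tT_{s_1}\,c,\qquad
a=(\tT_{s_{k-1}}+Q)\cdots(\tT_{s_1}+Q)\,c,\qquad
\text{where } c=\tT_\tau\tT^{-1}_{s_{n-1}}\cdots\tT^{-1}_{s_k}.
$$
Let $\cA$ be the sum of the $\cH_\mu$ with $\mu\in\mathbb{Z}_{\ge0}^n$ and $\mu_1=\dots=\mu_{k-1}=0$. Let $\cB$ be the sum of the $\cH_\mu$ for all other $\mu\in\mathbb{Z}_{\ge0}^n$. We claim that
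\begin{equation}\label{three}
\theta\cA\subset\cA,\qquad (a-\theta)\cA\subset\cB,\qquad a\cB\subset\cB .
\end{equation}

Let $\mu\in\mathbb{Z}_{\ge0}^n$. By (a) and (b), $c\,\cH_\mu$ lies in a sum of spaces $\cH_{\mu'}$, where $\mu'\in\mathbb{Z}_{\ge0}^n$ begins with
$$
(b,\mu_1,\dots,\mu_{k-1}),\qquad b\ge1 .
$$
By (b), the remaining factors of $\theta$ and $a$ can only permute these $k$ entries. If $\cH_\mu\subset\cB$, then two of the entries are positive, so one of the first $k-1$ is positive after any permutation. This gives $a\cB\subset\cB$. If $\cH_\mu\subset\cA$, the entries are $(b,0,\dots,0)$, and by (c) the product $\tT_{s_{j-1}}\cdots\tT_{s_1}$ moves $b$ to position $j$, for each $j\le k$. The case $j=k$ gives $\theta\cA\subset\cA$. Finally,
$$
a-\theta=Q\sum_{j=1}^{k-1}(\tT_{s_{k-1}}+Q)\cdots(\tT_{s_{j+1}}+Q)\;\tT_{s_{j-1}}\cdots\tT_{s_1}\,c .
$$
In the $j$-th term $b$ arrives at position $j<k$ and stays there, because $s_{j+1},\dots,s_{k-1}$ fix that position. This proves (\ref{three}).

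Since $1\in\cA$, induction on $m$ gives $\theta^m\in\cA$ and
$$
a^m-\theta^m=a\,(a^{m-1}-\theta^{m-1})+(a-\theta)\,\theta^{m-1}\in\cB .
$$
Here $\theta^m=\Theta^-_{me_k}$, and $a^m=\tT^*_{t_{me_k}}$ because $l(t_{me_k})=m\,l(t_{e_k})$. By (a) and (b), both involve only $\mu\in\mathbb{Z}_{\ge0}^n$ with coordinate sum $m$. For such $\mu$, the relation $\mu\preceq me_k$ means exactly that $\mu_1=\dots=\mu_{k-1}=0$. So $\theta^m$ is the stated projection of $a^m$.
\end{proof}

\section{Minimal expressions}

We return to an arbitrary root datum. In a minimal expression, letters from $\Omega$ always carry the exponent $+1$. The first assertion below is the known telescoping identity mentioned in the introduction.

\begin{proposition}\label{minimal}
Let $t_\lambda=\sigma_1\cdots\sigma_r$ be a reduced word, and write $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2$ antidominant. Put $x_i=\sigma_{i+1}\cdots\sigma_r\,t_{\lambda_2}$. Let $\epsilon_i=-1$ if $l(x_{i-1})<l(x_i)$, and $\epsilon_i=1$ otherwise. Then, in the braid group,
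\begin{equation}\label{braid}
T_{t_{\lambda_1}}T_{t_{\lambda_2}}^{-1}=T_{\sigma_1}^{\epsilon_1}\cdots T_{\sigma_r}^{\epsilon_r}.
\end{equation}
In particular $\Theta^-_\lambda=\tT_{\sigma_1}^{\epsilon_1}\cdots\tT_{\sigma_r}^{\epsilon_r}$, and this is the only minimal expression on the given word.
\end{proposition}

\begin{proof}
As $x_{i-1}=\sigma_ix_i$, the braid relations give $T_{x_{i-1}}T_{x_i}^{-1}=T_{\sigma_i}^{\epsilon_i}$. The product of these identities is (\ref{braid}), since $x_0=t_{\lambda_1}$ and $x_r=t_{\lambda_2}$.

For uniqueness, note that the $\mathbb{Z}[Q]$-span of the $\tT_x$ is a ring, whose reduction modulo $Q$ is $\mathbb{Z}[\tW]$. Let $y_i$ be the product of the word with $\sigma_i$ omitted. For any choice of signs, substituting $\tT_s^{-1}=\tT_s+Q$ gives
$$
\tT_{\sigma_1}^{\epsilon_1}\cdots\tT_{\sigma_r}^{\epsilon_r}\equiv\tT_\lambda+Q\sum_{\epsilon_i=-1}\tT_{y_i}\pmod{Q^2}.
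$$
The $y_i$ with $\sigma_i\in S_a$ are distinct because the word is reduced. So the product determines the signs.
\end{proof}

\section{Minimal expressions for sheaves}

\subsection{Affine flag variety and convolution}

Let $G$ be the split reductive group over $\mathbb{F}_q$ with the given root datum, $I$ its standard Iwahori subgroup, and $\Fl$ its affine flag variety. For $x\in\tW$, let $j_x:Y(x)\hookrightarrow X(x)$ be the inclusion of the Bruhat cell in its closure. Fix a prime $\ell\nmid q$ and a square root of $q$ in $\Ql$, and put
$$
J_{x!}=j_{x!}\Ql[l(x)](l(x)/2),\qquad J_{x*}=Rj_{x*}\Ql[l(x)](l(x)/2).
$$
These sheaves are perverse, since $j_x$ is an affine open immersion.

We work in the $I$-equivariant bounded derived category of $\Fl$, with its usual convolution $\star$ (see \cite{Lus2}, \cite{AB}). This product is associative with unit $J_e=J_{e!}$. If $\mathcal{G}_i$ is supported on $X(w_i)$, then
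\begin{equation}\label{conv}
\mathcal{G}_1\star\dots\star\mathcal{G}_r=R\pi_*(\mathcal{G}_1\tbox\cdots\tbox\mathcal{G}_r),
\end{equation}
where $\pi:X(w_1)\ttimes\cdots\ttimes X(w_r)\to\Fl$ is the proper multiplication map. Locally, the twisted products $\ttimes$ and $\tbox$ are ordinary products and exterior products. Taking the trace of Frobenius on stalks turns $\star$ into the product of $\cH$, and sends $J_{x!}$ to $(-1)^{l(x)}\tT_x$.

\subsection{The sheaf $\Xi^-_\lambda$ and the Demazure resolution}

For $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2$ antidominant, the sheaf considered in \cite{HP} is
$$
\Xi^-_\lambda=J_{t_{\lambda_1}!}\star J_{t_{-\lambda_2}*}.
$$
For a reduced word $t_\lambda=\sigma_1\cdots\sigma_r$, the Demazure resolution is the multiplication map
$$
\pi:\widetilde X(t_\lambda)=X(\sigma_1)\ttimes\cdots\ttimes X(\sigma_r)\longrightarrow X(t_\lambda).
$$
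Together with Proposition \ref{minimal}, the next statement is the precise form of Theorem \ref{C}.

\begin{theorem}\label{sheaf}
Let $\Theta^-_\lambda=\tT_{\sigma_1}^{\epsilon_1}\cdots\tT_{\sigma_r}^{\epsilon_r}$ be any minimal expression. Put $\mathcal{G}_i=J_{\sigma_i!}$ if $\epsilon_i=1$, and $\mathcal{G}_i=J_{\sigma_i*}$ if $\epsilon_i=-1$. Then $\cD=\mathcal{G}_1\tbox\cdots\tbox\mathcal{G}_r$ is perverse, and $R\pi_*\cD\cong\Xi^-_\lambda$. The coefficient of $T_x$ in $\Theta^-_\lambda$ is $(-1)^{l(t_\lambda)}{\rm Tr}({\rm Fr}_q,H^\bullet(\pi^{-1}(x),\cD))$.
\end{theorem}

The only geometric input is the following standard lemma.

\begin{lemma}\label{invert}
The rule $T_x\mapsto J_{x!}$ defines a homomorphism from the braid group to the group of isomorphism classes of $\star$-invertible objects. It sends $T_{x^{-1}}^{-1}$ to $J_{x*}$.
\end{lemma}

\begin{proof}
If $l(xy)=l(x)+l(y)$, multiplication maps $Y(x)\ttimes Y(y)$ isomorphically onto $Y(xy)$. Hence $J_{x!}\star J_{y!}\cong J_{xy!}$, and by Verdier duality $J_{x*}\star J_{y*}\cong J_{xy*}$. Also $J_{\sigma!}=J_{\sigma*}$ for $\sigma\in\Omega$. It remains to show that $J_{s!}$ and $J_{s*}$ are mutually inverse for $s\in S_a$.

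Identify $X(s)$ with $\mathbb{P}^1$, with base point $0$. Then $X(s)\ttimes X(s)=\mathbb{P}^1\times\mathbb{P}^1$, and $\pi$ is the second projection. Let $i_z$ be the inclusion of $\mathbb{P}^1\setminus\{z\}$ in $\mathbb{P}^1$. By proper base change, the stalk of $J_{s!}\star J_{s*}$ at $z$ is
$$
R\Gamma\big(\mathbb{P}^1,\ i_{0!}\Ql\otimes Ri_{z*}\Ql\big)[2](1).
$$
For $z\ne0$ this is, up to shift and twist, the cohomology of an affine line relative to a point, which vanishes. For $z=0$ it is $R\Gamma_c(\mathbb{A}^1,\Ql)[2](1)=\Ql$. So $J_{s!}\star J_{s*}\cong J_e$. For the product in the other order, interchange $0$ and $z$ in the displayed formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sheaf}]
The sheaf $\cD$ is locally an exterior product of perverse sheaves, so it is perverse. By the uniqueness in Proposition \ref{minimal}, the given signs satisfy (\ref{braid}). Applying Lemma \ref{invert} to that identity and using (\ref{conv}), we get
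$$
\Xi^-_\lambda\cong\mathcal{G}_1\star\dots\star\mathcal{G}_r=R\pi_*\cD .
$$
By Lemma \ref{invert}, the trace function of $J_{t_{-\lambda_2}*}$ is inverse to that of $J_{t_{\lambda_2}!}$. So the trace function of $\Xi^-_\lambda$ is $(-1)^{l(t_\lambda)}\Theta^-_\lambda$. Its value at $x$ is its coefficient of $T_x$, and the stalk of $R\pi_*\cD$ at $x$ is $R\Gamma(\pi^{-1}(x),\cD)$ by proper base change.
\end{proof}

\noindent\emph{Remark.} The sheaf $\cD$ does not involve $\lambda_1$ or $\lambda_2$. So the theorem also shows that $\Xi^-_\lambda$ depends, up to isomorphism, only on $\lambda$, and that it is supported on $X(t_\lambda)$. The perversity of $\Xi^-_\lambda$ itself is Mirkovi\'c's theorem \cite[Proposition 6.2]{HP}, which the proof does not need.

\end{document}
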